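\documentclass[aps,12pt,final,notitlepage,oneside,onecolumn,%
nobibnotes,nofootinbib,noshowpacs,centertags]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Herpos}{H^{m}_{+,\,1}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Linearization of the relative-entropy gradient system\\
on the space of regular density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uwano, Hino and Ishiwatari showed that the gradient system of the negative
von Neumann entropy is integrable for the SLD quantum Fisher metric. Their
system is the gradient system of the relative entropy to the maximally mixed
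state. The aim of this paper is to treat an arbitrary regular target state and
an arbitrary monotone metric. For matrices of size at least three, the system
is globally analytically linearizable for every target if and only if
$xf(e^x)/(e^x-1)$ is strictly subadditive, where $f$ is the Petz function of
the metric. The SLD metric meets this condition. Its gradient system is solved
by an explicit series that converges on a ball whose radius depends neither on
the dimension nor on the target. For this metric, only the maximally mixed
target admits a complete set of constants of motion algebraic over the
meromorphic functions of the logarithmic coordinates.
\end{abstract}

\maketitle

\section{Introduction}
Gradient systems on spaces of probability distributions have long been a
source of integrable systems. In 1993, Nakamura \cite{N} linearized several of
them by the Legendre transformation, and Fujiwara and Amari \cite{FA} explained
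this by dual flatness. In 2005, Uwano, Hino and Ishiwatari \cite{UHI} derived a
quantum example from a Grover-type search for a tuple of multi-qubit states.
Their phase space is the space $\Herpos$ of regular $m\times m$ density
matrices with the symmetric logarithmic derivative (SLD) Fisher metric, and
their potential is the negative von Neumann entropy. They solved the equation
of motion and concluded that it has $\dim\Herpos-1$ independent constants of
motion.

Later work on the same space treated the potentials of the Karmarkar flow and
of Hebbian learning \cite{UY}, the latter being solved by e-geodesics
\cite{U}. A related flow, in which the mean energy is also conserved, is the
steepest-entropy-ascent equation of Beretta and coworkers. It was solved for
two levels in \cite{B}, and its linear approximation at equilibrium was found
by Gheorghiu-Svirschevski \cite{GS}.

Up to a constant, the potential of \cite{UHI} is the relative entropy
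$D(\rho\Vert\sigma)$ to the target $\sigma=I/m$. The solution there rests on
the eigenvectors of $\rho$ being constant, which is no longer so when $\rho$
and $\sigma$ do not commute. For a general target, the argument of \cite{FA}
covers the Bogoliubov--Kubo--Mori (BKM) metric, which is the Hessian of the
potential. It does not cover the SLD metric.

The aim of this paper is to linearize and solve the SLD system for every
target, and to find all the monotone metrics whose systems are linearizable for
every target. For a non-resonant target, the existence of a linearization
follows from Poincar\'e's theorem \cite{A} and its extension to the basin of
attraction \cite{LM}. That argument excludes the resonant targets, and it gives
no uniform domain of convergence, because the divisors become exponentially
small as $\sigma$ approaches the boundary. Both restrictions are removed here.
The paper is organized as follows.

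Section~II is preliminary. The equation of motion is written in logarithmic
coordinates, where the metric enters through a single even function $\mu$.

In Section~III, a linearizing map is constructed under a triangle inequality
for $\mu$. Conversely, every case of equality is shown to produce a resonant
term that cannot be removed. This gives the first main theorem,
Theorem~\ref{main1}, which classifies the metrics.

Section~IV deals with the SLD metric. Its small divisors are shown to cancel at
every order. The second main theorem, Theorem~\ref{main2}, then solves the
equation by a series with estimates independent of $m$ and $\sigma$. The
constants of motion are also studied there, and a complete set of the kind
found in \cite{UHI} is shown to exist for no other target.

Section~V contains concluding remarks.

\section{Preliminaries}
Let $m\ge2$. We denote by $\Herpos$ the set of positive definite $m\times m$
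matrices of unit trace, and by $V$ the space of traceless Hermitian matrices.
Both have dimension $N=m^2-1$ \cite{Rm1}. The norm $\Vert\cdot\Vert$ is always
the Hilbert--Schmidt norm. For a Hermitian $Y$ with eigenvalues $y_j$ and a
function $g$, the operator $g(\ad_Y)$ multiplies the $(j,k)$ entry of a matrix,
taken in an eigenbasis of $Y$, by $g(y_j-y_k)$.

By Petz's theorem \cite{P}, the normalized monotone metrics correspond to the
operator monotone functions $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and
$f(s)=sf(1/s)$. The metric at $\rho$ is $\trace(\Xi\,J_\rho^{-1}\Xi')$ for
$\Xi,\Xi'\in V$. Here $J_\rho$ multiplies the $(j,k)$ entry in an eigenbasis of
$\rho$ by $\delta_kf(\delta_j/\delta_k)$, the $\delta_j$ being the eigenvalues
of $\rho$. The SLD metric has $f(s)=(1+s)/2$, and the BKM metric has
$f(s)=(s-1)/\log s$.

\begin{definition}
The rate function of the metric is
\begin{equation}\label{mu}
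\mu(x)=\frac{x\,f(e^x)}{e^x-1},\qquad \mu(0)=1 .
\end{equation}
It is called strictly subadditive if $\mu(u+v)<\mu(u)+\mu(v)$ for all real
$u$ and $v$.
\end{definition}

\begin{proposition}\label{rate}
The function $\mu$ is positive and even on ${\bf R}$, and holomorphic in the
strip $|\mathrm{Im}\,x|<\pi$. The quotient $\mu(x)/x$ is strictly decreasing on
$(0,\infty)$ and injective on ${\bf R}\setminus\{0\}$. If $\mu$ is
non-decreasing on $[0,\infty)$, it is strictly subadditive.
\end{proposition}
\begin{pf}
Evenness follows from $f(s)=sf(1/s)$. By Loewner's theorem \cite{Bh}, $f$
extends holomorphically to ${\bf C}\setminus(-\infty,0]$, which gives the
holomorphy of $\mu$. For $x>0$ we have $\mu(x)/x=f(e^{-x})/(1-e^{-x})$, which
is positive and strictly decreasing. Since this quotient is odd, it is
injective. Its decrease gives $\mu(u+v)<\mu(u)+\mu(v)$ when $uv>0$. When
$uv\le0$ and $\mu$ is non-decreasing on $[0,\infty)$, we have
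$\mu(u+v)\le\max\{\mu(u),\mu(v)\}$.
\end{pf}

We now fix a target $\sigma\in\Herpos$ \cite{Rm2} and take the potential
$D(\rho\Vert\sigma)=\trace\rho(\log\rho-\log\sigma)$. Its differential is
$\Xi\mapsto\trace\Xi(\log\rho-\log\sigma)$, and
$\trace J_\rho(A)=\trace\rho A$. The gradient system is therefore
\begin{equation}\label{grad}
\dot\rho=-J_\rho\big(\log\rho-\log\sigma-D(\rho\Vert\sigma)I\big).
\end{equation}
Let $B$ and $K$ be the traceless parts of $\log\sigma$ and of
$\log\rho-\log\sigma$, so that
\begin{equation}\label{coord}
\rho=e^{B+K}/\trace e^{B+K}.
\end{equation}
This identifies $\Herpos$ with $V$ analytically. The derivative of the
logarithm at $\rho$ multiplies the $(j,k)$ entry by
$(\log\delta_j-\log\delta_k)/(\delta_j-\delta_k)$. Its composition with
$J_\rho$ is thus $\mu(\ad_{B+K})$, which fixes $I$ and preserves the trace.
Hence (\ref{grad}) becomes
\begin{equation}\label{eqK}
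\dot K=X(K):=-\mu(\ad_{B+K})K .
\end{equation}
For $B=0$ this is $\dot K=-K$, which gives the solution of \cite{UHI}. The same
equation results for the BKM metric, where $\mu\equiv1$.

The field $X$ is defined and real-analytic on all Hermitian matrices. Indeed,
Cauchy's formula in an eigenbasis of $Y$ gives
\begin{equation}\label{cauchy}
\mu(\ad_Y)K=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma
\mu(z-w)\,(z-Y)^{-1}K(w-Y)^{-1}\,dz\,dw
\end{equation}
for a contour $\Gamma$ in $|\mathrm{Im}\,z|\le1$ surrounding the spectrum of
$Y$.

\begin{proposition}\label{global}
For every $f$ and $\sigma$, the flow $\varphi_t$ of (\ref{eqK}) on $V$ is
complete, and all its trajectories tend to $0$ as $t\to\infty$. If $\mu\ge1$,
then $\Vert K(t)\Vert\le e^{-t}\Vert K(0)\Vert$ for $t\ge0$. The non-stationary
trajectories are the fibers of an analytic submersion of $V\setminus\{0\}$ onto
the unit sphere of $V$.
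\end{proposition}
\begin{pf}
Put $Y=B+K$. Since $\mu(\ad_Y)$ is self-adjoint and fixes $Y$,
\[
\frac12\frac d{dt}\Vert Y\Vert^2=-\Vert Y\Vert^2+\trace YB,\qquad
\frac12\frac d{dt}\Vert K\Vert^2=-\trace\big(K\mu(\ad_Y)K\big).
\]
The first identity excludes blow-up in both directions of time. On any bounded
set of $Y$, the operator $\mu(\ad_Y)$ is bounded below by a positive constant,
which may be taken to be $1$ if $\mu\ge1$. The second identity then gives the
decay. It also shows that, on a non-stationary trajectory, $\Vert K\Vert$ has
negative derivative and is unbounded as $t\to-\infty$. Such a trajectory meets
the unit sphere exactly once, and transversally. The point of intersection
defines the submersion.
\end{pf}

In particular, $N-1$ independent constants of motion exist on an open dense set
for all $f$ and $\sigma$. Integrability in this sense therefore does not
distinguish the metrics. We ask for the stronger property that the solution
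$K(t)=e^{-t}K(0)$ of \cite{UHI} exhibits.

\begin{definition}
The system (\ref{grad}) is globally linearizable if a real-analytic
diffeomorphism of $\Herpos$ onto $V$ transforms it into a linear system with
constant coefficients, without a change of time.
\end{definition}

\section{Linearization for monotone metrics}
In this section we determine the metrics whose gradient systems are globally
linearizable for every target. Matrices are written in a basis in which
$B=\mathrm{diag}(b_1,\dots,b_m)$. We put $M=\mu(\ad_B)$, so that
$(MZ)_{jk}=\mu(b_j-b_k)Z_{jk}$.

\subsection{Setting-up: expansion along chains}
A chain of length $p\ge1$ is a sequence $\bx=(x_0,\dots,x_p)$ of eigenvalues of
$B$, with repetitions allowed. To a function $a$ on chains we attach the
homogeneous matrix polynomials
\begin{equation}\label{chain}
a_p[Z]_{jk}=\sum_{j_0=j,\ j_1,\dots,j_{p-1},\ j_p=k}
a(b_{j_0},\dots,b_{j_p})\,Z_{j_0j_1}\cdots Z_{j_{p-1}j_p}.
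\end{equation}
Comparison with the $p$th power of the matrix $(|Z_{jk}|)$ gives
\begin{equation}\label{norm}
\Vert a_p[Z]\Vert\le\max|a(x_0,\dots,x_p)|\;\Vert Z\Vert^p .
\end{equation}
The same bound, with the product of the norms, holds if the $p$ factors come
from different matrices. No factor depending on $m$ appears.

\begin{proposition}\label{expand}
For Hermitian $K$ with $\Vert K\Vert<1$ we have
$X(K)=-MK-\sum_{p\ge2}c_p[K]$, where
\begin{equation}\label{c}
c(\bx)=\sum_{q=1}^{p}\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma
\frac{\mu(z-w)\,dz\,dw}{\prod_{l<q}(z-x_l)\prod_{l\ge q}(w-x_l)} .
\end{equation}
The numbers $c(\bx)$ are real, are unchanged when the chain is reversed, and
satisfy $|c(\bx)|\le Cp$ with $C=C(f,\sigma)$. If $u=x_0-x_1$ and $v=x_1-x_2$
are non-zero, then
\begin{equation}\label{c2}
c(x_0,x_1,x_2)=\frac{\mu(u+v)-\mu(v)}{u}-\frac{\mu(u+v)-\mu(u)}{v}.
\end{equation}
\end{proposition}
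\begin{pf}
Let $\Gamma$ consist of the points at distance $1$ from
$[\min b_j,\max b_j]$. In (\ref{cauchy}) with $Y=B+K$, expand both resolvents
in Neumann series. The term of degree $p$ in which the middle $K$ is the $q$th
factor gives the $q$th summand of (\ref{c}). This summand is bounded
independently of $p$, since every factor in its denominator has modulus at
least $1$. It is the divided difference of $\mu(z-w)$ in $z$ at
$x_0,\dots,x_{q-1}$ and in $w$ at $x_q,\dots,x_p$. This shows that it is real,
and gives the linear term and (\ref{c2}). The reversal symmetry follows on
exchanging $z$ and $w$.
\end{pf}

The divisor attached to a chain is
\begin{equation}\label{G}
G(\bx)=\sum_{l=1}^p\mu(x_{l-1}-x_l)-\mu(x_0-x_p).
\end{equation}

\begin{definition}
The pair $(f,\sigma)$ satisfies the triangle condition if $G(b_j,b_k,b_l)>0$
for all $j,k,l$, not necessarily distinct.
\end{definition}

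A subdivision $0=i_0<\dots<i_r=p$ cuts $\bx$ into the consecutive pieces
$\bx^{(s)}=(x_{i_{s-1}},x_{i_{s-1}+1},\dots,x_{i_s})$. It also defines the
coarser chain $\bx'=(x_{i_0},x_{i_1},\dots,x_{i_r})$. From (\ref{G}),
\[
G(\bx)=G(\bx')+\sum_{s=1}^rG(\bx^{(s)}).
\]
Assume the triangle condition and put $\gamma=\min G(b_j,b_k,b_l)>0$. Since $G$
vanishes on chains of length one, induction with the subdivision $0<p-1<p$
gives $G(\bx)\ge\gamma$ for $p\ge2$. Consequently
\begin{equation}\label{Gmono}
G(\bx)\ge G(\bx')\ge\gamma
\end{equation}
for every subdivision with $r\ge2$.

\subsection{The linearizing map}
The triangle condition is assumed in this subsection. We use Poincar\'e's
method of majorants, with the coefficients indexed by chains \cite{Rm3}. Define
$\theta(x_0,x_1)=1$ and, for $p\ge2$,
\begin{equation}\label{theta}
\theta(\bx)=\frac1{G(\bx)}\sum_{r=2}^{p}\ \sum_{0=i_0<\dots<i_r=p}
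c(\bx')\prod_{s=1}^r\theta(\bx^{(s)}).
\end{equation}
Put $\Theta(Z)=\sum_{p\ge1}\theta_p[Z]=Z+\cdots$. By
Proposition~\ref{expand} and (\ref{Gmono}), there are constants $A,R>0$ with
\begin{equation}\label{AR}
|c(\bx)|\le AR^{\,p-2}\,G(\bx)\qquad(p\ge2).
\end{equation}
For any such constants, let $y(z)=\sum_{p\ge1}y_pz^p$ be the solution of
\begin{equation}\label{major}
y=z+\frac{Ay^2}{1-Ry},\qquad y(0)=0 .
\end{equation}
Its coefficients are non-negative, and it converges near $0$ by the implicit
function theorem.

\begin{proposition}\label{series}
We have $|\theta(x_0,\dots,x_p)|\le y_p$. Let $z_0>0$ be such that the series
$y(z_0)$ converges to a value less than $1$. If $Z\in V$ and
$\Vert Z\Vert\le z_0$, then $\Theta(Z)$ converges to an element of $V$, and
\begin{equation}\label{conj}
\varphi_t(\Theta(Z))=\Theta(e^{-tM}Z)\quad(t\ge0),\qquad
\lim_{t\to\infty}e^{tM}\Theta(e^{-tM}Z)=Z .
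\end{equation}
\end{proposition}
\begin{pf}
By (\ref{Gmono}) and (\ref{AR}), $|c(\bx')|/G(\bx)\le AR^{r-2}$. So
(\ref{theta}) is dominated by the recursion for the coefficients of
(\ref{major}), which proves the bound. Convergence follows from (\ref{norm}).
By induction, $\theta$ is real and invariant under reversal, so $\Theta(Z)$ is
Hermitian.

Put $K(t)=\Theta(e^{-tM}Z)$. Then $\Vert K(t)\Vert\le y(z_0)<1$, and $K(t)$ may
be substituted into Proposition~\ref{expand}, all series converging
absolutely. We expand $\dot K$ and $X(K)$ in the form (\ref{chain}) in the
variable $e^{-tM}Z$. The coefficients of a chain $\bx$ are, respectively,
\[
-\theta(\bx)\sum_l\mu(x_{l-1}-x_l)
\quad\mbox{and}\quad
-\mu(x_0-x_p)\theta(\bx)-\sum c(\bx')\prod_s\theta(\bx^{(s)}),
\]
where the last sum is that of (\ref{theta}). They are equal by (\ref{theta}),
so $\dot K=X(K)$.

Next, as a series in $Z$, the matrix $e^{tM}K(t)$ has the coefficients
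$e^{-tG(\bx)}\theta(\bx)$. By (\ref{Gmono}) it tends to $Z$. Finally,
(\ref{eqK}) gives $(\trace K)^{\cdot}=-\trace K$. The constant
$e^t\trace K(t)=\trace(e^{tM}K(t))$ tends to $\trace Z=0$, so $K(t)\in V$.
\end{pf}

The local map is extended along the flow in the usual way \cite{LM}.

\begin{proposition}\label{lin}
Under the triangle condition, the limit
\begin{equation}\label{Psi}
\Psi(K)=\lim_{t\to\infty}e^{tM}\varphi_t(K)
\end{equation}
exists for all $K\in V$. It defines a real-analytic diffeomorphism of $V$ onto
itself, with $\Psi\circ\varphi_t=e^{-tM}\Psi$ for all real $t$. Its inverse has
the Taylor series $\Theta$.
\end{proposition}
\begin{pf}
Let $U\subset V$ be a small open ball about $0$ on which $\Theta$ is a
diffeomorphism. By Propositions~\ref{global} and~\ref{series}, the open sets
$U_s=\varphi_{-s}(\Theta(U))$ increase to $V$ as $s\to\infty$. On $U_s$,
Eq.~(\ref{conj}) shows that the limit exists and equals
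$e^{sM}\Theta^{-1}(\varphi_s(K))$. Thus $\Psi$ is an analytic diffeomorphism of
$U_s$ onto $e^{sM}U$. The latter sets also increase to $V$, since $M$ is
positive definite. The conjugacy relation follows from (\ref{Psi}).
\end{pf}

\subsection{The classification of the metrics}
We turn to the converse. A resonance among the eigenvalues of $M$ need not
obstruct linearization, since the resonant coefficient may vanish. The
monotonicity of $f$ prevents this when a triangle inequality becomes an
equality.

\begin{proposition}\label{obstruct}
If $G(b_j,b_k,b_l)=0$ for some $j,k,l$, then no $C^2$ change of coordinates
near $\sigma$ makes (\ref{grad}) linear.
\end{proposition}
\begin{pf}
Put $u=b_j-b_k$ and $v=b_k-b_l$, so that $\mu(u+v)=\mu(u)+\mu(v)$. Since
$\mu(0)=1$, both $u$ and $v$ are non-zero. Also $u\ne v$, because
$\mu(2u)<2\mu(u)$. By (\ref{c2}) and Proposition~\ref{rate},
\begin{equation}\label{nonzero}
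c(b_j,b_k,b_l)=\frac{\mu(u)}u-\frac{\mu(v)}v\ne0 .
\end{equation}
Suppose that a $C^2$ linearizing map $h$ exists. After composing it with an
affine map, we may assume that $h(K)=K+Q(K)+o(\Vert K\Vert^2)$ with $Q$
quadratic. Then $Dh(K)X(K)=-Mh(K)$, and the terms of second order give
\[
c_2[K]=MQ(K)-DQ(K)MK .
\]
This polynomial identity extends to complex traceless $K$. Consider the
coefficient of $K_{jk}K_{kl}$ in the $(j,l)$ entry. On the left it is
(\ref{nonzero}). On the right it is a multiple of
$\mu(u+v)-\mu(u)-\mu(v)=0$. This is a contradiction.
\end{pf}

If $\mu$ is strictly subadditive, every $\sigma$ satisfies the triangle
condition. Suppose that it is not. The continuous function
$\mu(u)+\mu(v)-\mu(u+v)$ equals $1$ at the origin, so it vanishes at some point
$(u,v)$. For $m\ge3$ there is a target with $b_1-b_2=u$ and $b_2-b_3=v$, and
Proposition~\ref{obstruct} applies to it.

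For $m=2$, the values of $G(b_j,b_k,b_l)$ are $1$ and $2\mu(b_1-b_2)-1$. Either
$\mu>1/2$ everywhere, and the triangle condition always holds, or $\mu$ takes
the value $1/2$, and Proposition~\ref{obstruct} applies to some target. We have
proved the first main theorem.

\begin{theorem}[The 1st main theorem]\label{main1}
For a monotone metric and a fixed $m\ge3$, the following are equivalent.
\begin{enumerate}
\item[(a)] The rate function $\mu$ is strictly subadditive.
\item[(b)] For every $\sigma\in\Herpos$, the gradient system of
$D(\,\cdot\,\Vert\sigma)$ is globally linearizable.
\item[(c)] For every $\sigma\in\Herpos$, it is $C^2$ linearizable near
$\sigma$.
\end{enumerate}
For $m=2$ the same holds with (a) replaced by $\mu>1/2$. When these conditions
hold, the map (\ref{Psi}) transforms the system into
\[
\dot\Psi_{jk}=-\mu(b_j-b_k)\,\Psi_{jk}\qquad(j,k=1,\dots,m).
\]
\end{theorem}

The criterion is easy to apply. The SLD metric has
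\begin{equation}\label{muS}
\mu_S(x)=\frac x2\coth\frac x2 ,
\end{equation}
which gives the linear relaxation rates found in \cite{GS}. The
Wigner--Yanase--Dyson metrics \cite{PH} have
\[
f(s)=\frac{\alpha(1-\alpha)(s-1)^2}{(s^\alpha-1)(s^{1-\alpha}-1)},\qquad
\mu(x)=(1-\alpha)\mu_S(\alpha x)+\alpha\mu_S((1-\alpha)x).
\]
The function $\mu_S$ increases on $[0,\infty)$, and so does the last $\mu$ for
$0<\alpha<1$. By Proposition~\ref{rate}, all these systems are globally
linearizable for every $m$ and every target.

On the other hand, $f(s)=2s/(1+s)$ and $f(s)=\sqrt s$ give $\mu=x/\sinh x$ and
$\mu=(x/2)/\sinh(x/2)$. These tend to zero, so both metrics have
non-linearizable targets for every $m\ge2$. The conditions for $m=2$ and for
$m\ge3$ are different \cite{Rm4}.

\section{The gradient system for the SLD metric}
In this section $\mu=\mu_S$ unless otherwise stated. Equation (\ref{grad})
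reads
\begin{equation}\label{SLD}
\dot\rho=-\rho\log\rho+\tfrac12\big(\rho\log\sigma+(\log\sigma)\rho\big)
+D(\rho\Vert\sigma)\rho .
\end{equation}

\subsection{Cancellation of the small divisors}
We write
\[
\mu(x)=\frac x2+\beta(x),\qquad
\beta(x)=\frac{x}{e^x-1}=\Big(\int_0^1e^{sx}\,ds\Big)^{-1}.
\]
The function $\beta$ is positive and decreasing, with $\beta(0)=1$. A chain
with two equal steps $u>0$ has the divisor $2\beta(u)-\beta(2u)$, which is
asymptotic to $2ue^{-u}$ as $u\to\infty$. So $\gamma$ has no positive lower
bound independent of $\sigma$ when $m\ge3$. The numerators in (\ref{theta}),
however, are small whenever the divisors are.

\begin{proposition}\label{cancel}
For the SLD metric, every chain of length $p\ge2$ satisfies
\[
|c(\bx)|\le2\cdot3^{\,p-2}\,G(\bx).
\]
\end{proposition}
\begin{pf}
We first bound the derivatives of $\beta$. For real $x$,
\[
\frac{\beta(x)}{\beta(x+w)}=1+\sum_{k\ge1}\frac{e_k}{k!}w^k,\qquad
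e_k=\beta(x)\int_0^1s^ke^{sx}\,ds\in[0,1].
\]
Since $1/k!\le2^{1-k}$, the series of $\beta(x+w)/\beta(x)$ in $w$ is majorized
by
\[
\Big(1-\frac{w}{1-w/2}\Big)^{-1}=1+\frac{w}{1-3w/2}.
\]
For $k\ge1$ and real $x$, this gives the first of the bounds
\begin{equation}\label{der}
|\beta^{(k)}(x)|\le k!\,(3/2)^{k-1}\beta(x),\qquad
|\mu^{(k)}(x)|\le k!\,(3/2)^{k-1}.
\end{equation}
By evenness, it suffices to check the second for $x\ge0$. There it follows from
$\beta\le1$ if $k\ge2$, and from $-1\le\beta'\le0$ if $k=1$.

By the Hermite--Genocchi formula \cite{dB}, a divided difference of order $k$
of a function $g$ is the mean of $g^{(k)}/k!$ for a probability measure on the
convex hull of the nodes. The measure depends only on the nodes. Hence
(\ref{c}) can be written as
\begin{equation}\label{HG}
c(\bx)=\sum_{q=1}^p\frac{(-1)^{p-q}}{(q-1)!\,(p-q)!}\,
\big\langle\mu^{(p-1)}(\xi-\eta)\big\rangle_q ,
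\end{equation}
where $\langle\cdot\rangle_q$ is a mean over $\xi$ in the hull of
$x_0,\dots,x_{q-1}$ and $\eta$ in the hull of $x_q,\dots,x_p$. The linear
function $x/2$ contributes nothing to (\ref{HG}): for $p=2$ its two terms
cancel, and for $p>2$ its derivative of order $p-1$ vanishes. We may therefore
use either $\mu$ or $\beta$ in (\ref{HG}). Suppose that the derivative of the
chosen function is at most $(p-1)!\,(3/2)^{p-2}\omega$ in modulus at all the
points $\xi-\eta$. Summing the binomial coefficients then gives
\[
|c(\bx)|\le2^{p-1}(3/2)^{p-2}\omega=2\cdot3^{\,p-2}\omega .
\]
It remains to find such an $\omega$ with $\omega\le G(\bx)$. Let
$u_l=x_{l-1}-x_l$ be the steps of the chain.

Suppose first that all steps are non-negative, and let $u_*$ be the least of
them. In the $q$th mean we have $\xi-\eta\ge u_q\ge u_*$. Using $\beta$ and
(\ref{der}), we may take $\omega=\beta(u_*)$. Also
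\[
G(\bx)=\sum_l\beta(u_l)-\beta\Big(\sum_lu_l\Big)\ge\beta(u_*),
\]
because there are at least two steps and each $\beta(u_l)$ is at least
$\beta(\sum_lu_l)$. If all steps are non-positive, we reverse the chain.

Suppose finally that there are steps $u>0>v$. Using $\mu$ and (\ref{der}), we
may take $\omega=1$. Since $\mu$ is even and increases on $[0,\infty)$,
\[
\mu(u)+\mu(v)-\mu(u+v)\ge\min\{\mu(u),\mu(v)\}\ge1 .
\]
Subadditivity, applied to $u+v$ and the remaining steps, gives $G(\bx)\ge1$.
\end{pf}

\subsection{Solution of the equation of motion}
We may now take $A=2$ and $R=3$ in (\ref{AR}), whatever $m$ and $\sigma$ are.
Equation (\ref{major}) becomes $y=z+g(y)$ with $g(y)=2y^2/(1-3y)$. We have
\[
g(1/15)=1/90,\qquad 1/18+1/90=1/15,\qquad g'(1/15)=3/8 .
\]
The iterates of $y\mapsto z+g(y)$, started at $0$, increase coefficientwise to
$y(z)$. At $z=1/18$ they never exceed $1/15$. Hence
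\begin{equation}\label{numbers}
y(1/18)\le1/15,\qquad y'(1/18)\le(1-3/8)^{-1}=8/5 .
\end{equation}
By (\ref{norm}) and its multilinear form, on the ball $\Vert Z\Vert\le1/18$ of
$V$ the map $\Theta(Z)-Z$ has norm at most $1/90$ and Lipschitz constant at
most $3/5$. Since $1/23+1/90<1/18$, the map
\begin{equation}\label{iter}
Z\mapsto K-\big(\Theta(Z)-Z\big)
\end{equation}
is a contraction of that ball into itself whenever $\Vert K\Vert\le1/23$. Its
fixed point solves $\Theta(Z)=K$.

Since $\mu\ge1$, Proposition~\ref{global} bounds the time at which a trajectory
enters the ball $\Vert K\Vert\le1/23$. From that time on,
Proposition~\ref{series} applies with $z_0=1/18$. Moreover
$\Vert e^{-\tau M}Z\Vert\le e^{-\tau}/18$ for $\tau\ge0$, and the coefficients
$e^{-\tau G}\theta$ of $e^{\tau M}\Theta(e^{-\tau M}Z)$ are again bounded by
$y_p$. With (\ref{numbers}), these two facts give the two estimates in the
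second main theorem.

\begin{theorem}[The 2nd main theorem]\label{main2}
For every $m\ge2$ and every $\sigma\in\Herpos$, the SLD gradient system
(\ref{SLD}) is globally linearizable. Write any solution in the form
(\ref{coord}), and put $t_0=\log\max\{1,23\Vert K(0)\Vert\}$. Then there is a
unique $Z\in V$ with $\Vert Z\Vert\le1/18$ such that, for all $\tau\ge0$,
\begin{equation}\label{solution}
K_{jk}(t_0+\tau)=\sum_{p\ge1}\ \sum_{j_0=j,\ j_1,\dots,j_{p-1},\ j_p=k}
\theta(b_{j_0},\dots,b_{j_p})
\prod_{l=1}^pZ_{j_{l-1}j_l}\,e^{-\tau\mu_S(b_{j_{l-1}}-b_{j_l})}.
\end{equation}
The coefficients are given by (\ref{theta}), and $Z$ is the fixed point of
(\ref{iter}) with $K=K(t_0)$. The series converges absolutely. For each
$P\ge1$, the terms with $p>P$ have total norm at most $e^{-(P+1)\tau}/90$.
Furthermore,
\[
\sum_{j,k}e^{2\tau\mu_S(b_j-b_k)}\,|K_{jk}(t_0+\tau)|^2\le\frac1{15^2}.
\]
\end{theorem}

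For $\sigma=I/m$ all terms with $p\ge2$ vanish, and (\ref{solution}) reduces to
the solution of \cite{UHI}. For a general target, the part of the trajectory
before $t_0$ is given by a summation of the same series \cite{Rm5}.

\subsection{Constants of motion}
The first statement of this subsection holds for any monotone metric under the
triangle condition. Let $\psi_1,\dots,\psi_N$ be the first $m-1$ diagonal
entries of $\Psi$, followed by the real and imaginary parts of its entries
above the diagonal. Then $\dot\psi_a=-\lambda_a\psi_a$, where $\lambda_1=1$ and
the $\lambda_a$ run through the numbers $\mu(b_j-b_k)$. Let $d$ be the
dimension over ${\bf Q}$ of the span of these numbers.

\begin{proposition}\label{count}
Under the triangle condition, the functions $\psi_a/|\psi_1|^{\lambda_a}$
$(a=2,\dots,N)$ are $m^2-2$ independent constants of motion on the open dense
set $\psi_1\ne0$. The largest number of independent constants of motion that
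are meromorphic at $\sigma$ is exactly $m^2-1-d$.
\end{proposition}
\begin{pf}
The first claim holds because the $\psi_a$ are global coordinates. The lattice
$\{k\in{\bf Z}^N:\sum_a k_a\lambda_a=0\}$ has rank $N-d$, and a basis of it
gives $N-d$ independent constants $\prod_a\psi_a^{k_a}$. By Theorem~1 of
\cite{CLZ}, the number of independent meromorphic first integrals of an
analytic field at an equilibrium is at most the rank of this lattice, formed
from the eigenvalues of the linear part.
\end{pf}

The upper bound does not use the triangle condition. So if a monotone metric
has $m^2-2$ such meromorphic constants for every target, its $\mu$ takes only
rational values. Then $\mu\equiv1$, and the metric is the BKM metric.

We return to the SLD metric. The constants of \cite{UHI} are built from the
eigenvectors of $\rho$ and from differences of the logarithms of its
eigenvalues. To compare with them, let $V_{\bf C}$ be the space of complex
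traceless matrices $K$, and let ${\cal M}$ be the field of meromorphic functions
on the whole of $V_{\bf C}$. The entries of $K$ and of $\rho$ belong to
${\cal M}$. The eigenvalues and eigenprojections of $\rho$, and the differences
of logarithms just mentioned, are algebraic over ${\cal M}$.

We use Ziglin's monodromy method, and in particular the following lemma
\cite{Z} (see \cite{CLZ} for this form). Given functionally independent
meromorphic germs at the origin, there are equally many polynomials in them
whose lowest-order homogeneous parts are functionally independent rational
functions.

\begin{theorem}\label{closed}
The system (\ref{SLD}) has $m^2-2$ independent analytic constants of motion,
defined on some connected open set and algebraic over ${\cal M}$, if and only
if $\sigma=I/m$.
\end{theorem}
\begin{pf}
If $\sigma=I/m$, then $\dot K=-K$, and ratios of linear coordinates of $K$ are
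such constants. Let $B\ne0$, and suppose that $N-1$ such constants exist.

Since $1/\beta$ is entire, the field $X$ is meromorphic on $V_{\bf C}$. It is
holomorphic wherever no two eigenvalues of $B+K$ differ by a non-zero multiple
of $2\pi i$. Let $F$ be one of the constants, with minimal equation
$F^r+a_1F^{r-1}+\dots+a_r=0$ over ${\cal M}$. Applying $X$ gives an equation of
lower degree, so $Xa_l=0$ for all $l$. Differentiating the minimal equation
shows that $dF$ lies generically in the span of the $da_l$. Hence there are
$N-1$ independent constants $F_1,\dots,F_{N-1}$ in ${\cal M}$ itself.

Put $\nu(x)=(\mu(x)-1)/x$. Since $\ad_{B+K}K=[B,K]$, we have
\[
X(K)=-K-\nu(\ad_{B+K})[B,K].
\]
The complex line $K=(s-1)B$ is therefore invariant, with $\dot s=1-s$. The
variational equation along this line decouples entry by entry. Choose $j,k$
with $b=b_j-b_k\ne0$. The $(j,k)$ entry $\zeta$ of a variation satisfies
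$\dot\zeta=-(1+b\,\nu(sb))\zeta$, that is,
\[
\frac{d\zeta}{ds}=\frac1{s-1}
\Big(1-\frac1s+\frac b2\coth\frac{sb}2\Big)\zeta .
\]
At $s_*=2\pi i/b$ the coefficient has a simple pole with the non-real residue
$1/(s_*-1)$.

Take a small circle about $s_*$ on which $X$ is holomorphic and non-zero.
Following the complex trajectories around it defines the holonomy $h$, a
biholomorphic germ of a transversal $({\bf C}^{N-1},0)$. Its derivative $Dh(0)$
is the monodromy of the variational equation on $V_{\bf C}/{\bf C}B$. It has
the eigenvalue $\exp(2\pi i/(s_*-1))$, whose modulus is not $1$.

In a flow box, each $F_a$ is independent of the coordinate along $X$. The $F_a$
thus define $N-1$ independent meromorphic germs on the transversal. Since they
are single-valued, these germs are invariant under $h$. By Ziglin's lemma,
$Dh(0)$ preserves $N-1$ independent rational functions of $N-1$ variables. The
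field of all rational functions is a finite extension of the field that they
generate, and a finite extension has only finitely many automorphisms. So
$Dh(0)$ has finite order, which is incompatible with the eigenvalue found
above.
\end{pf}

\section{Concluding remarks}
We have extended the integrable system of \cite{UHI} from the maximally mixed
target to all regular targets. The extended system is globally linearizable,
and it is solved by a series whose estimates involve neither the dimension nor
the target. For $m\ge3$, the monotone metrics that share this linearizability
are exactly those with a strictly subadditive rate function.
Theorem~\ref{closed} shows that formulas of the kind used in \cite{UHI} cannot
give a complete set of constants of motion for any other target.

Some questions remain. Theorem~\ref{closed} does not exclude constants of motion
expressed by quadratures. For a metric that fails the condition of
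Theorem~\ref{main1}, we have found non-linearizable targets but have not
listed all of them, since higher resonances may also occur. Finally, the
uniformity of Theorem~\ref{main2} suggests an extension to Gibbs states of
unbounded Hamiltonians, and it would be of interest to apply the method to the
energy-conserving equation of \cite{B,GS}.

\begin{thebibliography}{99}
\bibitem{Rm1}
In \cite{UHI} the dimension is counted as $m(m+1)/2-1$. The integrability
asserted there holds with the correct value $m^2-1$, as the equation
$\dot K=-K$ shows.
\bibitem{Rm2}
In the setting of \cite{UHI}, a normalized tuple of $m$ states of $n$ qubits is
a $2^n\times m$ matrix $W$, and it projects to $\sigma=W^\dagger W/m$. An
orthonormal tuple gives $I/m$. For $m\le2^n$, the linearly independent tuples
give all of $\Herpos$.
\bibitem{Rm4}
Let $f$ be the arithmetic mean of the BKM function and the operator monotone
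function $\frac{1+\epsilon}2\big(\frac s{s+\epsilon}+\frac s{1+\epsilon s}\big)$
with $\epsilon=e^{-5}$. Then $\mu>1/2$, $\mu(x)\to1/2$ as $|x|\to\infty$, and
$\mu(5)>9/8$. Hence $\mu(5)>\mu(5+v)+\mu(-v)$ for large $v$.
\end{thebibliography}

\end{document}
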